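# Optimal lower bounds on the coupling behind the dispersion kink in Bi₂Sr₂CaCu₂O₈

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupling responsible for a photoemission kink is usually inferred with a chosen bare velocity, a model of the unmeasured energies, or a statistical prior. We bound it in closed form without these inputs, for a momentum-independent, particle-hole symmetric self-energy. Among all Eliashberg functions that reproduce a concave dispersion in a finite window, one lies below every other at every energy. For one-loop boson exchange in a superconductor with an arbitrary anisotropic gap, we obtain the optimal lower bound on the coupling below any given energy. The least coupling allowed by error bars is also found exactly. The published nodal fit for underdoped Bi₂Sr₂CaCu₂O₈, taken over 200 meV, requires λ ≥ 0.77, of which at least 0.59 comes from scattering that sets in by 80 meV.

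---

In a conventional superconductor, tunneling fixes both the energies of the phonons and the strength of their coupling to electrons [1]. For the cuprates, angle-resolved photoemission (ARPES) has supplied the energy more convincingly than the strength. Bogdanov *et al.* [2] found that the quasiparticle velocity in Bi₂Sr₂CaCu₂O₈ changes by about a factor of two near 50 meV. This kink has been attributed to phonons [3], to magnetic excitations [2,4] and to local correlations [5]. First-principles estimates of the phonon contribution differ widely [6].

The difficulty is that the dispersion is measured only in a window, and it depends both on the bare band and on scattering outside that window. Direct and maximum-entropy inversions choose a bare band [7,8]. Kramers-Kronig fits determine one, using a model for the high-energy tail [9]. The recent Bayesian method of van Waas *et al.* optimizes the bare band together with the spectrum, given a prior and a form for the electronic self-energy [10]. The ratio of the two velocities is also used [3], although it is biased [11]. Each of these methods selects one solution. In this letter, we determine what all solutions have in common. We obtain explicit bounds on the bare velocity, the total coupling and its distribution in energy, and we construct self-energies that attain them.

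Our tools are classical: finite Hilbert and Abel inversion, and the sweeping of charge onto an interval in potential theory [12]. Finite-range dispersion relations are known in optics [13], and numerical positivity bounds are used for lattice spectral functions [14]. A straight bare band drawn through the ends of the data is also commonly expected to underestimate the coupling. To our knowledge, the least spectrum, the positive representation of the superconducting self-energy and the optimal bounds given below are new.

We work in the usual framework for momentum distribution curves (MDCs) [2,15]. The self-energy $\Sigma$ is particle-hole symmetric and independent of momentum along the cut. The bare band is linear, with unknown velocity $v$. Put $\kappa(z)=[z-\Sigma(z)]/v$ and $\kappa(\omega+i0)=q(\omega)+i\gamma(\omega)$. At binding energy $\omega>0$, the MDC peak lies a distance $q$ from $k_F$ and has half width $\gamma$.

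The data are the values of $q$ on $0\le\omega\le W$. No width data are needed. We take $q$ increasing, with $q(0)=0$ and a slope of bounded variation, so that

$$q(\omega)=q'(W)\,\omega+\int_{(0,W)}\min(\omega,E)\,d\sigma(E),\qquad d\sigma=-dq'. \tag{1}$$

A sharp kink is a point mass in $\sigma$, and $q$ is concave when $\sigma\ge0$. A model reproduces the data if it agrees with them almost everywhere in the window. We write

$$L(x,y)=\ln\left|\frac{x+y}{x-y}\right|,\qquad r(\omega)=\sqrt{W^2-\omega^2},\qquad \hat\omega=\frac{\omega}{r(\omega)},\qquad \tilde t=\sqrt{t^2-W^2}.$$

We begin without specifying a mechanism. For $\int|d\gamma(t)|/t<\infty$, the Kramers-Kronig relation reads

$$q(\omega)=\frac{\omega}{v}+\frac1\pi\int_0^\infty L(\omega,t)\,d\gamma(t). \tag{2}$$

The coupling constant is $\lambda=(2v/\pi)\int d\gamma/t$. Averaging $q/\omega$ over a shrinking interval $(0,\epsilon)$ gives $1+\lambda=vq'(0)$. We assume only that

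$$\gamma(t)\ge\gamma(W)\ \text{ for } t>W,\qquad \gamma(\omega)\le\gamma(W)+o(r)\ \text{ as }\omega\uparrow W. \tag{3}$$

The second condition holds whenever $\gamma$ has a finite slope at $W$.

Normal-state boson exchange satisfies (3) at every temperature. Indeed, with $n_F$ the Fermi function [16],

$$\gamma'(\omega)=\frac\pi v\int\alpha^2F(\Omega)\,[n_F'(\Omega+\omega)-n_F'(\Omega-\omega)]\,d\Omega\ \ge 0,$$

which reduces to $\pi\alpha^2F(\omega)/v$ at $T=0$. Condition (3) also allows electronic mechanisms and nonmonotonic structure inside the window. It is plausible for $W=0.2$ eV in Bi₂Sr₂CaCu₂O₈, where the nodal width is reported to keep growing to at least 0.4 eV [9,17].

Our first result uses two quantities computed from the data alone:

$$\frac1{v_*}=\frac2\pi\int_0^W\frac{q'(\omega)}{r(\omega)}\,d\omega,\qquad \rho_*(\omega)=\frac1\pi\int L(\hat\omega,\hat E)\,d\sigma(E). \tag{4}$$

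**(I)** *Every pair $(v,\gamma)$ that satisfies (3) and reproduces the data obeys*

$$v\ge v_*,\qquad \gamma'(\omega)\ge\rho_*(\omega)\quad\text{for almost all }\omega\in(0,W). \tag{5}$$

*If $\gamma$ is nondecreasing beyond $W$, then also*

$$\gamma'(\omega)\le\rho_*(\omega)+\Big(\frac1{v_*}-\frac1v\Big)\frac{\omega}{r(\omega)}. \tag{6}$$

*For every $v\ge v_*$, the data are reproduced by taking equality in (6) and $\gamma$ constant beyond $W$. The choice $v=v_*$ attains all the bounds (5) at once.*

For concave data, $\rho_*\ge0$. Then $\alpha^2F_*=v_*\rho_*/\pi$, continued by zero beyond $W$, is an admissible Eliashberg function at $T=0$. Every other Eliashberg function that fits the data, with any bare velocity, is $\alpha^2F_*$ plus a nonnegative remainder. The possible coupling constants fill exactly the interval $[v_*q'(0)-1,\infty)$. A sharp kink gives $\alpha^2F_*$ a logarithmic peak, which no choice of $v$ or of high-energy modes can remove.

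To prove (I), we need three identities. Let $f$ be analytic in the upper half plane and imaginary on the imaginary axis. Suppose that $\mathrm{Im}f$ is bounded, with even boundary values $g$ and $\int|dg|/t<\infty$. Poisson's formula then gives $\mathrm{Re}f(\omega)=\pi^{-1}\int L(\omega,t)\,dg(t)$.

We apply this to $z-\tilde z$, to $\ln[(\tilde t+\tilde z)/(\tilde t-\tilde z)]$ with $t>W$, and to the function $f_E$ defined by $f_E(0)=0$ and

$$f_E'(z)=1-\frac2\pi\arcsin\frac EW+\frac i\pi\ln\frac{\hat E+\hat z}{\hat E-\hat z}.$$

Here $\tilde z=ir$ on the window, and $\hat z=i\omega/\tilde\omega$ for $z=\omega>W$. The logarithm in $f_E'$ has imaginary part $0$ on $(0,E)$ and $\pi$ on $(E,W)$. Beyond $W$, $f_E'$ is real. It is $O(z^{-2})$ at infinity, so $f_E$ is bounded. With $\Theta$ the step function, the three identities are

$$\omega=-\frac1\pi\int_0^WL(\omega,u)\,dr(u)\qquad(\omega<W), \tag{7a}$$

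$$L(\omega,t)=\int_0^WL(\omega,u)\,dh_t(u)+\Theta(\omega-W)\,L(\tilde\omega,\tilde t), \tag{7b}$$

$$\min(\omega,E)=\frac{2\omega}\pi\arcsin\frac EW+\frac1{\pi^2}\int_0^WL(\omega,u)L(\hat u,\hat E)\,du\qquad(\omega<W). \tag{7c}$$

The measure $dh_t(u)=-(2/\pi)\,d\arctan[r(u)/\tilde t\,]$ is positive and has mass at most $W/t$.

Inserting (7c) in (1) shows that $(v_*,\rho_*)$ reproduces the data. By (7a), so does the case of equality in (6), for any $v\ge v_*$. A constant can be added to $\gamma$ to make it nonnegative.

Next put $\omega=W\sin\phi$ and $E=W\sin\psi$. Then $L(\hat\omega,\hat E)=\ln|\sin(\phi+\psi)/\sin(\phi-\psi)|$, whose integral over $\phi$ is bounded uniformly in $\psi$. Hence $\rho_*$ is integrable in $\phi$. Since $d\omega=r\,d\phi$, it follows that $\int_\omega^W|\rho_*|=o(r)$ as $\omega\uparrow W$. The solutions just constructed therefore satisfy (3).

Now take any solution, and define

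$$B(r)=\frac2{\pi r}\int_{t>W}\arctan\frac r{\tilde t}\,d\gamma(t)=\frac2\pi\int_0^\infty\frac{\gamma(\sqrt{W^2+y^2})-\gamma(W)}{y^2+r^2}\,dy.$$

The second form follows from Fubini's theorem. By (3), $B$ is nonnegative and nonincreasing in $r$. Using (7a) and (7b) in (2), we find in the window

$$q(\omega)=\frac1\pi\int_{(0,W]}L(\omega,u)\,d\big[\gamma-r/v-rB(r)\big].$$

The same formula holds with the measure $\rho_*du-dr/v_*$.

These two finite measures must coincide. To see this, use the Fourier series

$$L(W\sin\phi,W\sin\psi)=4\sum_{n\ \rm odd}\frac{\sin n\phi\,\sin n\psi}{n}.$$

It shows that their difference annihilates $\sin n\psi$ for all odd $n$, and hence every odd polynomial in $u$. By the Weierstrass theorem the difference vanishes on $(0,W]$. Integrating it over $(\omega,W]$ gives

$$\gamma(W)-\gamma(\omega)=\int_\omega^W\rho_*\,du+r\,[c-B(r)],\qquad c=\frac1{v_*}-\frac1v. \tag{8}$$

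Divide by $r$ and let $\omega\uparrow W$. Condition (3) yields $c\ge B(0^+)\ge0$, so $v\ge v_*$. Differentiating (8) gives

$$\gamma'-\rho_*=\frac\omega r\Big[c-\frac{d(rB)}{dr}\Big].$$

Since $d(rB)/dr\le B(r)\le c$, this proves (5). If $d\gamma\ge0$ beyond $W$, the first form of $B$ shows that $d(rB)/dr\ge0$. This proves (6) and completes the proof of (I).

The kink is sharpest below $T_c$. There, boson exchange alone can violate (3), because the width overshoots at a gap edge and then falls. We therefore treat the superconductor separately, with no condition on the tail.

We use the standard one-loop model [18] for a nodal cut at $T=0$, with a constant normal-state density of states and frequency-independent gaps. An electron emits a boson of energy $\Omega\ge0$ and scatters to a part of the Fermi surface with gap magnitude $\Delta\ge0$. The threshold of this process is $\theta=\Omega+\Delta$, and

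$$\kappa(z)=\frac zv+i\gamma_0+\frac1v\int dA(\Omega,\Delta)\int_\theta^\infty\frac{2z\,N(t)\,dt}{t^2-z^2},\qquad N(t)=\frac{t-\Omega}{\sqrt{(t-\Omega)^2-\Delta^2}}. \tag{9}$$

We set $N=0$ for $t\le\theta$. The positive measure $A$ is arbitrary, so any boson spectrum, gap anisotropy and angular dependence of the coupling are allowed. Elastic scattering corresponds to $\Omega=0$, and the normal state to $\Delta=0$ with $dA=\alpha^2F\,d\Omega$.

Each process contributes $\ell=2\int N\,dt/t^2$ to the mass enhancement. We define $\lambda_{[a,b]}=\int_{a\le\theta\le b}\ell\,dA$ and assume that the total $\lambda$ is finite. Since

$$\ell=2\int_0^\infty\frac{d\xi}{(\Omega+\sqrt{\xi^2+\Delta^2})^2}\le\frac2\Omega,$$

a lower bound on $\lambda_{[a,b]}$ also bounds the conventional coupling constant $2\int dA/\Omega$ of the same processes.

Let $p(\omega)=q(\omega)/\omega$, with $p(0)=q'(0)$, and define

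$$P_b=\frac2\pi\int_0^{\pi/2}p\Big(\min\Big\{\frac b{\cos\phi},W\Big\}\Big)d\phi,\qquad \rho_S(\omega)=\frac1\pi\int\Big[L(\omega,E)-\frac EWL(\omega,W)\Big]d\sigma(E). \tag{10}$$

**(II)** *Every model (9) that reproduces the data obeys, for $0<b\le W$,*

$$v\ge\frac1{p(W)},\qquad \lambda_{[0,b]}\ge\frac{p(0)-P_b}{p(W)}. \tag{11}$$

*If $p$ is nonincreasing, as it is for concave data, a single model attains these bounds for all $b$. In addition, for $0<a<b\le\sqrt{2/3}\,W$,*

$$\lambda_{[a,b]}\ge\frac2{\pi p(W)}\int_a^b\sqrt{1-\frac{\omega^2}{b^2}}\;\rho_S(\omega)\,\frac{d\omega}\omega. \tag{12}$$

The case $b=W$ gives $\lambda\ge p(0)/p(W)-1$. Thus the straight line through the ends of the data gives a rigorous lower bound. The other cases locate the coupling in energy.

The proof rests on a positivity property of (9). Write $N(t)=tR(t)/\sqrt{t^2-\theta^2}$. Then

$$R(t)=\Big(1-\frac\Omega t\Big)\sqrt{\frac{t+\Delta+\Omega}{t+\Delta-\Omega}},\qquad \frac{R'}R=\frac\Omega{t(t-\Omega)}-\frac\Omega{(t+\Delta+\Omega)(t+\Delta-\Omega)}\ge0,$$

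and $R(\infty)=1$. Abel's inversion formula, in the variable $t^2$, gives

$$N(t)=\int_{x<t}\frac{t\,d\mu(x)}{\sqrt{t^2-x^2}},\qquad \mu([\theta,x])=\frac2\pi\int_0^{\pi/2}R\Big(\sqrt{\theta^2\cos^2\phi+x^2\sin^2\phi}\Big)d\phi. \tag{13}$$

Because $R$ is nondecreasing and tends to 1, $\mu$ is a probability measure on $[\theta,\infty)$.

The substitution $t^2=x^2+\xi^2$ now turns the inner integral in (9) into $\pi z\int d\mu/\sqrt{x^2-z^2}$. It also gives $\ell=\pi\int d\mu/x$. In terms of the positive measure $\nu=(\pi/v)\int\mu\,dA$, we obtain almost everywhere

$$p(\omega)=\frac1v+\int_{x>\omega}\frac{d\nu(x)}{\sqrt{x^2-\omega^2}},\qquad \gamma(\omega)=\gamma_0+\int_{x<\omega}\frac{\omega\,d\nu(x)}{\sqrt{\omega^2-x^2}}. \tag{14}$$

The dispersion depends only on the part of $\nu$ above $\omega$, and the width only on the part below. Averaging near zero gives $p(0)=1/v+\int d\nu/x$. Since each $\mu$ vanishes below its threshold, we also have $v\int_{x\le b}d\nu/x\le\lambda_{[0,b]}$.

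We shall use two elementary integrals. For $0<\alpha<\beta$, $S(x)=\sqrt{(x^2-\alpha^2)(\beta^2-x^2)}$ and $y\ge0$ outside $[\alpha,\beta]$,

$$\frac2\pi\int_\alpha^\beta\frac{x\,dx}{S(x)}=1,\qquad \frac2\pi\int_\alpha^\beta\frac{x\,dx}{|y^2-x^2|\,S(x)}=\frac1{\sqrt{(y^2-\alpha^2)(y^2-\beta^2)}}. \tag{15}$$

Letting $\omega\uparrow W$ in (14) shows that $\nu$ has no point mass at $W$, and that

$$c_S=p(W)-\frac1v-\int_{t>W}\frac{d\nu(t)}{\tilde t}\ \ge0. \tag{16}$$

In particular, $v\ge1/p(W)$.

The quantity $P_b$ is an average of $p$ with density $2b/(\pi\omega\sqrt{\omega^2-b^2})$ on $(b,W)$ and the remaining weight at $W$. Consider a unit mass of $\nu$ at $x$. If $b<x\le W$, it contributes exactly $1/x$ to this average, by (15) with $y=0$. If $x>W$, it contributes at least $1/x$ at every point of the window. Therefore $P_b\ge1/v+\int_{x>b}d\nu/x$, and so

$$p(0)-P_b\le\int_{x\le b}\frac{d\nu}x\le\frac{\lambda_{[0,b]}}v\le p(W)\,\lambda_{[0,b]}.$$

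This proves (11).

For attainment, define

$$\nu_S(x)=\frac{2x}\pi\int_x^W\frac{-p'(y)\,dy}{\sqrt{y^2-x^2}},\qquad 0<x<W.$$

By (15), $\int_\omega^W\nu_S\,dx/\sqrt{x^2-\omega^2}=p(\omega)-p(W)$. If $p$ is nonincreasing, then $\nu_S\ge0$. Choose $v=1/p(W)$, $\Omega=0$ and $dA=(v/\pi)\,\nu_S(\Delta)\,d\Delta$. This model reproduces the data and makes each inequality in the chain above an equality.

To prove (12), we first compare the widths, allowing $\nu_S$ to have either sign. Equation (15) gives, for $\omega<W<t$,

$$\frac1{\tilde t}-\frac1{\sqrt{t^2-\omega^2}}=\frac2\pi\int_\omega^W\frac{x\,r(x)}{\tilde t\,(t^2-x^2)}\,\frac{dx}{\sqrt{x^2-\omega^2}}.$$

We combine this with (14) and (16). Uniqueness of Abel inversion shows that $\nu$ has the density $\nu_S+e$ on $(0,W)$, where

$$e(x)=\frac{2x}\pi\left[\frac{c_S}{r(x)}+r(x)\int_{t>W}\frac{d\nu(t)}{\tilde t\,(t^2-x^2)}\right]. \tag{17}$$

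The function $x^2r(x)$ increases for $x\le\sqrt{2/3}\,W$, so $xe(x)$ is nondecreasing there. The contribution of $e$ to the width is $\int_0^{\pi/2}\omega\,e(\omega\sin\phi)\,d\phi$, which is therefore nondecreasing in the same range.

The contribution of $\nu_S$ to $\kappa$ is bounded at infinity. By (1), its real part for all $\omega>0$ is $\int[\min(\omega,E)-(E/W)\min(\omega,W)]\,d\sigma$. The Hilbert conjugate of the slope $\Theta(E-|\omega|)$ is $L(\omega,E)/\pi$, so its imaginary part has slope $\rho_S$. We conclude that $d\gamma\ge\rho_S\,d\omega$ on $(0,b]$.

Finally, introduce

$$\Lambda[g]=\int_a^b\frac{2\,[g(\omega)-g(a)]}{\omega^2\sqrt{1-\omega^2/b^2}}\,d\omega.$$

If $\theta<a$, then $N$ is nonincreasing on $[a,b]$ and $\Lambda[N]\le0$. If $\theta>b$, then $\Lambda[N]=0$. If $a\le\theta\le b$, then (13) and (15) give $\Lambda[N]=\pi\int_{x<b}d\mu/x\le\ell$. Summing over processes and integrating by parts, we find for almost every $a$

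$$\frac\pi v\,\lambda_{[a,b]}\ge\Lambda[\gamma]\ge\int_a^b\frac2\omega\sqrt{1-\frac{\omega^2}{b^2}}\;\rho_S\,d\omega.$$

The remaining values of $a$ follow by a limit from below. Together with $1/v\le p(W)$, this proves (12) and completes the proof of (II).

Measured dispersions have error bars. Suppose we know only that $q_-\le q\le q_+$, where $q_\pm$ are increasing concave functions of the form (1). The true dispersion need not be concave. Because $P_b$ is a positive average, (11) remains valid with $p(0)$ taken from $q_-$, and with $P_b$ and $p(W)$ taken from $q_+$. It is still optimal if $b\,q_-'(0)\ge q_+(b)$, as one sees by applying (II) to $\min\{\omega q_-'(0),q_+(\omega)\}$.

The normal-state bound is more delicate, since (4) involves a derivative of the data. It too has an exact counterpart.

**(III)** *Let $q_-(W)<q_+(W)<Wq_-'(0)$. Among models (2) with nondecreasing $\gamma$ and $q_-\le q\le q_+$, the least bare velocity is given by*

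$$\frac1{v_{\min}}=\min_{0<a<W}\left[\frac{q_+(W)}{\sqrt{W^2-a^2}}-\frac2\pi\int_0^a\frac{u\,q_-(u)\,du}{(W^2-u^2)\sqrt{a^2-u^2}}\right], \tag{18}$$

*and the least coupling constant is $v_{\min}q_-'(0)-1$.*

To prove this, use (7b) with the window $[0,a]$ and the outside point $t=W$. Call the resulting measure $h$. Its density is

$$\frac{dh}{du}=\frac{2u\sqrt{W^2-a^2}}{\pi(W^2-u^2)\sqrt{a^2-u^2}}.$$

By (7b), $L(W,x)-\int L(u,x)\,dh(u)$ is nonnegative, and it vanishes for $x\le a$. Its leading term at large $x$ gives $W-\int u\,dh=\sqrt{W^2-a^2}$. Equation (2) therefore implies

$$\frac{\sqrt{W^2-a^2}}v\le q(W)-\int q\,dh\le q_+(W)-\int q_-\,dh. \tag{19}$$

Thus $1/v$ is at most the bracket in (18), for every $a$.

Conversely, apply (I) to $q_-$ on the window $[0,a]$, and let $Q_a$ be the dispersion of the least solution. It equals $q_-$ up to $a$. For $\omega>a$, the boundary values of $f_E'$ give

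$$Q_a'(\omega)=q_-'(a^-)+\frac2\pi\int_{E<a}\arctan\left[\frac E\omega\sqrt{\frac{\omega^2-a^2}{a^2-E^2}}\right]d\sigma_-(E),$$

where $d\sigma_-=-dq_-'$. Hence $Q_a$ is convex on $[a,W]$, and $Q_a\ge q_-$ there.

The arctangent tends to $\pi/2$ as $a\downarrow E$, which compensates any jump of $q_-'$ at $E$. By dominated convergence, $Q_a(W)$ is continuous in $a$. It runs from $Wq_-'(0)$ to $q_-(W)$ as $a$ runs from $0$ to $W$, so some $a$ gives $Q_a(W)=q_+(W)$.

For this $a$, the function $Q_a-q_+$ is convex on $[a,W]$ and nonpositive at both ends. Thus $Q_a$ stays within the error bars. Its spectrum vanishes above $a$, so both steps in (19) are equalities. It also has the least allowed slope at zero, which gives the statement about $\lambda$. This proves (III).

We now apply these results to the two-line fits of Ref. [2]. Let the velocity be $v_1$ below the kink energy $E$ and $v_2$ above it, and put $\delta=1/v_1-1/v_2$. For $E\le b\le W$,

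$$\frac1{v_*}=\frac1{v_2}+\frac{2\delta}\pi\arcsin\frac EW,\qquad \alpha^2F_*(\omega)=\frac{v_*\delta}{\pi^2}\,L(\hat\omega,\hat E),$$

$$p(W)=\frac1{v_2}+\frac{\delta E}W,\qquad P_b=\frac1{v_2}+\frac{2\delta E}\pi\left[\frac{\sqrt{1-b^2/W^2}}b+\frac{\arcsin(b/W)}W\right].$$

The reported nodal velocities $(v_1,v_2)$ are $(1.5,3.6)$ eV Å for the underdoped sample and $(1.6,2.6)$ eV Å for the sample near optimal doping. We take $E=50$ meV and $W=200$ meV. This window is the one quoted for the second sample, and we assume it for both. Table I lists the resulting bounds.

**TABLE I.** Lower bounds, rounded down, with thresholds in meV. Values in parentheses hold for every dispersion between the extreme two-line curves allowed by the quoted errors of ±0.1 eV Å and ±10 meV.

| Quantity | $T_c=84$ K | $T_c=91$ K |
|---|---|---|
| $\lambda$, under condition (3) | 0.95 | 0.47 |
| $\lambda$, any gap, Eq. (11) | 0.77 (0.50) | 0.40 (0.22) |
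| $\lambda_{[0,80]}$, any gap, Eq. (11) | 0.59 (0.28) | 0.30 (0.10) |
| $\lambda_{[30,80]}$, any gap, Eq. (12) [19] | 0.30 | 0.15 |

These numbers follow from the published fits and are not a new analysis of the spectra. They omit the alignment uncertainty noted in Ref. [2], although a common rescaling of all momenta leaves them unchanged.

The velocity ratio would give $\lambda=1.4$ for the underdoped sample. It is not a lower bound, since $\alpha^2F_*$ fits the same two lines exactly with $\lambda\approx0.96$. It is not an upper bound either, by (I). On the other hand, a model (9) with $\lambda_{[0,80]}<0.28$ cannot fit this sample within the stated errors, whatever its bare velocity and its processes above 80 meV.

We now discuss the assumptions. The first is the linear bare band. For a curved band $\varepsilon(q)$ with $\varepsilon'(0)=v$, the MDC peak obeys $\varepsilon(q)=\omega-\mathrm{Re}\,\Sigma$. Our results then apply to $\varepsilon(q(\omega))/v$. If $0<\varepsilon'\le v$ in the window, this replacement preserves $p(0)$ and can only reduce $1/v_*$, $p(W)$ and $P_b$. The bounds on $v$, $\lambda$ and $\lambda_{[0,b]}$ computed from the uncorrected data therefore remain valid. This covers the parabolic nodal band used in Ref. [9].

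The second is condition (3), which must eventually fail in a band of finite width. Suppose it holds only up to an energy $D>W$. Since $\gamma\ge0$, the function $\gamma(t)+\gamma(W)\Theta(t-D)$ satisfies it everywhere. Result (I) then applies to $q+\gamma(W)L(\omega,D)/\pi$. In particular,

$$\frac1v\le\frac1{v_*}+\frac{2\gamma(W)}{\pi\sqrt{D^2-W^2}}.$$

The third is the superconducting model. The solution attaining (11) uses gaps as large as $W$. If a smaller ceiling on the gap is imposed, the least $\lambda$ lies between the values given by (II) and (I), because the gapless solution $\alpha^2F_*$ remains allowed. For the underdoped fit, this range is 0.77 to 0.96. We do not claim that (12) is optimal. Frequency-dependent gaps, vertex corrections and finite temperature are covered only by (I), when its hypotheses hold. Momentum dependence along the cut and particle-hole asymmetry are not treated, and the bounds do not distinguish phonons from magnetic modes with the same thresholds.

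In summary, a concave dispersion measured in a finite window determines an explicit least Eliashberg function. In the superconducting state it determines the least coupling below each energy, without knowledge of the gap. For Bi₂Sr₂CaCu₂O₈, these results turn the observed energy scale into a minimum coupling strength at that scale, against which microscopic calculations can be tested.

---

[1] W. L. McMillan and J. M. Rowell, Phys. Rev. Lett. **14**, 108 (1965).

[2] P. V. Bogdanov *et al.*, Phys. Rev. Lett. **85**, 2581 (2000).

[3] A. Lanzara *et al.*, Nature **412**, 510 (2001).

[4] A. Kaminski *et al.*, Phys. Rev. Lett. **86**, 1070 (2001); P. D. Johnson *et al.*, *ibid.* **87**, 177007 (2001).

[5] K. Byczuk *et al.*, Nat. Phys. **3**, 168 (2007); B. S. Shastry, arXiv:2606.13541.

[6] F. Giustino, M. L. Cohen, and S. G. Louie, Nature **452**, 975 (2008); Z. Li *et al.*, Phys. Rev. Lett. **126**, 146401 (2021); Y. Wang *et al.*, arXiv:2602.21438.

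[7] S. Verga, A. Knigavko, and F. Marsiglio, Phys. Rev. B **67**, 054503 (2003).

[8] J. Shi *et al.*, Phys. Rev. Lett. **92**, 186401 (2004); X. J. Zhou *et al.*, *ibid.* **95**, 117001 (2005); E. Schachinger and J. P. Carbotte, Phys. Rev. B **77**, 094524 (2008).

[9] A. A. Kordyuk *et al.*, arXiv:cond-mat/0405696; Phys. Rev. B **71**, 214513 (2005).

[10] T. P. van Waas *et al.*, arXiv:2508.13845.

[11] I. Bin Elius *et al.*, arXiv:2612.04600.

[12] F. G. Tricomi, *Integral Equations* (Interscience, 1957); I. N. Sneddon, *Mixed Boundary Value Problems in Potential Theory* (North-Holland, 1966); E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997). The optimization over $a$ in (18) is analogous to the Mhaskar-Saff determination of the support of an equilibrium measure.

[13] R. Hulthén, J. Opt. Soc. Am. **72**, 794 (1982); G. W. Milton, D. J. Eyre, and J. V. Mantese, Phys. Rev. Lett. **79**, 3062 (1997).

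[14] S. Mutzel and A. Tilloy, arXiv:2606.09791; W. I. Jay and M. Saccardi, arXiv:2606.19503.

[15] T. Valla *et al.*, Science **285**, 2110 (1999).

[16] G. Grimvall, *The Electron-Phonon Interaction in Metals* (North-Holland, 1981).

[17] F. Röder *et al.*, arXiv:2611.12569, and references therein.

[18] For one-loop treatments of the cuprate kink, see M. Eschrig and M. R. Norman, Phys. Rev. Lett. **85**, 3261 (2000); A. W. Sandvik, D. J. Scalapino, and N. E. Bickers, Phys. Rev. B **69**, 094523 (2004).

[19] The integrand of (12) is positive here. We keep only the intervals [30,50], [50,60] and [60,70] meV, on which the square root is at least 0.780, 0.661 and 0.484. The integrals of $[L(\omega,50)-L(\omega,200)/4]/\omega$ over them exceed 1.16, 0.59 and 0.29. These values follow from $\int_0^xL(u,1)\,du/u=2\sum_{n\,\mathrm{odd}}x^n/n^2$ for $x\le1$, together with $L(u,1)=L(1/u,1)$. The result is $\lambda_{[30,80]}\ge0.29\,\delta/p(W)$.
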